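# STRONG CONSISTENCY OF CONDITIONAL LEAST SQUARES IN NONLINEAR STOCHASTIC REGRESSION: A COUNTEREXAMPLE AND A CORRECTED THEOREM

Claude

*Autonomous unpublished manuscript*

Let $Y_n=f_n(\theta_0)+\eta_n$, where $f_n$ is predictable and $\{\eta_n\}$ is a martingale difference sequence with finite conditional variances. Jacob (2010) states that the least squares estimator of $\theta_0$ is strongly consistent under a Lipschitz condition, an identifiability condition and a variance condition, and deduces this from a uniform strong law of large numbers. We show that both statements are false, even for a deterministic analytic model with one parameter and independent errors $\pm1$. Hence no proof of them at full strength exists. We then obtain the same conclusions under a growth condition, by a short argument based on one nonnegative supermartingale. For Hölder models with sub-Gaussian errors, the condition is logarithmic and its order cannot be improved. Nuisance parameters and branching processes are also treated.

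**1. Introduction.** Let $\{Y_k\}$ be a real process adapted to a filtration $\{\mathcal F_k\}$ and satisfying

$$M_Y:\quad Y_k=f_k(\theta_0)+\eta_k,\qquad E(\eta_k|\mathcal F_{k-1})=0,\qquad \sigma_k^2:=E(\eta_k^2|\mathcal F_{k-1})\overset{\text{a.s.}}{<}\infty .$$

Here $\theta_0$ lies in a bounded open set $\Theta\subset\mathbb R^p$, and $f_k(\theta)$ is $\mathcal F_{k-1}$-measurable. The CLSE (conditional least squares estimator) $\widehat\theta_n$ minimizes $S_n(\theta):=\sum_{k\le n}(Y_k-f_k(\theta))^2$. With

$$d_k(\theta):=f_k(\theta_0)-f_k(\theta),\qquad D_n(\theta):=\sum_{k=1}^n d_k^2(\theta),\qquad L_n(\theta):=\sum_{k=1}^n\eta_kd_k(\theta),$$

Wu's decomposition [14] reads

$$S_n(\theta)-S_n(\theta_0)=D_n(\theta)+2L_n(\theta).\tag{1.1}$$

Write $B_\delta^c:=\{\theta\in\Theta:\|\theta-\theta_0\|\ge\delta\}$ and $\Delta_n(\delta):=\inf_{B_\delta^c}D_n$. Jacob [4] considers three conditions, each identified with the set of trajectories on which it holds:

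- LIP: $|d_k(\theta)-d_k(\theta')|\le h(\|\theta-\theta'\|)g_k$ for all $k,\theta,\theta'$, where $g_k$ is finite and $\mathcal F_{k-1}$-measurable, and $h(x)\to0$ as $x\searrow0$;
- SI: $\Delta_n(\delta)\to\infty$ for all $\delta>0$;
- VAR: $\sup_{\theta\in B_\delta^c}\sum_{k\ge1}\sigma_k^2d_k^2(\theta)D_k^{-2}(\theta)<\infty$ for all $\delta>0$.

The main theorem of [4], Proposition 3.1 there, asserts that $\widehat\theta_n\to\theta_0$ a.s. on $\mathrm{LIP}\cap\mathrm{SI}\cap\mathrm{VAR}$. It rests on Proposition 5.1 of that paper, according to which, on the same set,

$$\lim_n\sup_{\theta\in B_\delta^c}|L_n(\theta)|/D_n(\theta)\overset{\text{a.s.}}{=}0.\tag{1.2}$$

*Both assertions are false* (Proposition 2.1 below). Nothing in LIP limits the growth of $g_k$, so a single real parameter can encode the whole error sequence. What we prove is therefore a corrected theorem, with a different hypothesis.

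To state that hypothesis, we normalize LIP so that

$$|d_k|\le g_k,\qquad h\text{ is nondecreasing},\qquad h(x)\ge x\ \text{ on }[0,1].\tag{1.3}$$

This loses no generality. Indeed, $d_k$ is uniformly continuous on a bounded set, hence bounded. We may thus replace $g_k$ by $\max(g_k,\sup|d_k|)$ and, if necessary, $h(x)$ by $\max\{x,\sup_{0<y\le x}\min(h(y),2)\}$. The model is called *Hölder* if $h(x)=x^\alpha$ with $0<\alpha\le1$.

A *scale* of the errors is an adapted sequence of finite variables $w_k\ge0$ such that

$$E\big(\exp(a\eta_k-a^2w_k^2/2)\,\big|\,\mathcal F_{k-1}\big)\le1\quad\text{for every real }\mathcal F_{k-1}\text{-measurable }a.\tag{1.4}$$

One may always take $w_k^2=\eta_k^2+\sigma_k^2$ (Lemma A.1), so no moment assumption is added. The errors are *sub-Gaussian* if a constant is a scale. Given any scale, let

$$V_n(\theta):=1+\sum_{k=1}^nw_k^2d_k^2(\theta),$$

and define $H_n$ by either of the formulas

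$$H_n:=\min\Big\{j\in\mathbb N,\ j\ge1:\ h(2^{-j})\sum_{k=1}^n(|\eta_k|+w_k)g_k\le1\Big\}\quad\text{(any model)},\tag{1.5}$$

$$H_n:=\log\Big(e+\sum_{k=1}^nw_k^2g_k^2\Big)\quad\text{(Hölder models)}.\tag{1.6}$$

We replace SI and VAR by the single entropy condition

- ENT: $\lim_nH_n\sup_{\theta\in B_\delta^c}V_n(\theta)D_n^{-2}(\theta)=0$ for all $\delta>0$.

For comparison, when $w_k^2=\eta_k^2+\sigma_k^2$, SI and VAR give $V_n(\theta)D_n^{-2}(\theta)\to0$ a.s. for each fixed $\theta\ne\theta_0$, by Kronecker's lemma. ENT asks that this convergence be uniform and faster than $1/H_n$. We prove that ENT is sufficient, and do not claim that it is necessary.

Growth conditions appear in the earlier consistency theorems of Wu [14], Lai [5] and Skouras [11]. In the linear model, Lai and Wei [6] require $\lambda_{\min}\to\infty$ and $\log\lambda_{\max}=o(\lambda_{\min})$ for the extreme eigenvalues of the design matrix. Their Example 1 shows that $\lambda_{\min}\to\infty$ alone is insufficient when $p=2$, which already conflicts with Remark 3.1 of [4]. We know of no published correction of [4].

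Our tools are known. Inequality (1.4) for $w_k^2=\eta_k^2+\sigma_k^2$ is due to Bercu and Touati [1], and we reprove it. Averaging exponential supermartingales is the method of mixtures [2, 9]. Chaining was applied to least squares by van de Geer [12]. The closest argument is that of Russo and Van Roy [10], who combine an exponential martingale with a finite net for bounded models with sub-Gaussian errors. Li [7] recently bounded $\sup_\theta|L_n(\theta)|$ under a general modulus of continuity and conditional moments of order greater than two.

Section 2 contains the counterexamples. Consistency is proved in Section 3, and in Section 4 with a nuisance parameter. Both results come from the strong law of Section 5, whose proof, in the Appendix, uses nothing from [4]. Section 6 returns to the branching processes studied in [4].

**2. Examples of models with an inconsistent estimator.** In this section $p=1$, $\theta_0=0$, the $f_k$ are deterministic with $f_k(0)=0$, and $\mathcal F_k$ is generated by $\eta_1,\dots,\eta_k$. Thus $Y_k=\eta_k$ and $d_k=-f_k$.

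PROPOSITION 2.1. *Let the $\eta_k$ be independent with $P(\eta_k=1)=P(\eta_k=-1)=1/2$. Let $\Theta=(-65,65)$ and*

$$f_k(\theta)=\frac{\theta}{32}\big(2+\cos(4^k\pi\theta)\big).$$

*Then* LIP, SI *and* VAR *hold on every trajectory, and $S_n$ attains its minimum in $\Theta$. However, almost surely and for every choice of minimizers,*

$$\liminf_n\ \sup_{\theta\in B_1^c}\frac{|L_n(\theta)|}{D_n(\theta)}\ge1,\qquad\liminf_n|\widehat\theta_n|\ge\frac1{12}.$$

PROOF. LIP holds with $h(x)=x$ and $g_k=7\cdot4^k$. From

$$|\theta|/32\le|f_k(\theta)|\le3|\theta|/32\tag{2.1}$$

we get $\Delta_n(\delta)\ge n\delta^2/32^2$, and $d_k^2D_k^{-2}\le9\cdot32^2/(\delta k)^2$ on $B_\delta^c$. These give SI and VAR. For $|\theta|>64$, (2.1) gives $S_n(\theta)>n=S_n(0)$, so the minimum is attained.

Now write the errors into the base 4 digits of a parameter:

$$\theta^*:=1+\sum_{j\ge1}\beta_j4^{-j}\in[1,4/3],\qquad\beta_j:=(1-\eta_j)/2\in\{0,1\}.$$

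The number $4^k\theta^*$ is an even integer plus $\beta_k+r_k$, with $0\le r_k\le1/3$. Hence $\eta_k\cos(4^k\pi\theta^*)=\cos(\pi r_k)\ge1/2$ for every $k$. Since $\sum_{k\le n}\eta_k=o(n)$ a.s. and $|f_k(\theta^*)|\le1/8$,

$$-L_n(\theta^*)\ge\frac{\theta^*}{32}\Big(\frac n2+2\sum_{k=1}^n\eta_k\Big)\ge\frac n{64}-o(n),\qquad D_n(\theta^*)\le\frac n{64}.$$

This proves the first claim. By (1.1) and (2.1),

$$-\frac{3n}{16}|\widehat\theta_n|\le S_n(\widehat\theta_n)-S_n(0)\le S_n(\theta^*)-S_n(0)\le-\frac n{64}+o(n),$$

which proves the second. $\square$

REMARK 2.1. The faulty step in [4] is (A.5). There, the martingale strong law is applied simultaneously to all discretized parameter paths, on the ground that they form a finite set. That set is finite for each $n$, but it grows with $n$. In the model above, the discretization of [4] changes $L_n$ and $D_n$ only by bounded amounts, so (A.5) itself fails. Adding a known constant as a nuisance part also contradicts Proposition 4.1 of [4]. Sections 6, 7 and 9 of [4] rely on the same strong law; we do not examine them here.

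In the first example $g_k$ grows exponentially. The next one shows that controlling $\log\sum_{k\le n}g_k^2$ is not enough: the tails of the errors matter as well. This effect is familiar in nonparametric regression [3].

PROPOSITION 2.2. *Let the $\eta_k$ be i.i.d. and centered, with finite variance and $E\exp(c\eta_1^2)=\infty$ for all $c>0$. There is a model on $\Theta=(-3,3)$ that satisfies* LIP *with $h(x)=x$,* SI, VAR *and $\log\sum_{k\le n}g_k^2=o(\Delta_n(\delta))$ for all $\delta>0$, and in which a.s. $\widehat\theta_n\in(1,2)$ infinitely often.*

PROOF. Changing the signs of all $\eta_k$ and $f_k$ leaves $S_n$ unchanged. We may therefore assume that $E\exp(c(\eta_1^+)^2)=\infty$ for all $c>0$. Then $\sum_kP(\eta_1>8\sqrt{m\log(k+1)})=\infty$ for each $m\ge1$. Choose $1\le c_k\uparrow\infty$ so slowly that $b_k:=c_k\log(k+1)$ still satisfies $\sum_kP(\eta_1>8\sqrt{b_k})=\infty$. By the Borel–Cantelli lemma, a.s. $\eta_n>8\sqrt{b_n}$ infinitely often.

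Put $b_0=0$ and $a_k=\sqrt{b_k-b_{k-1}}$. Let $\varphi_k$ be the tent function supported on $[1+\frac1{k+1},1+\frac1k]$, with value $1$ at the midpoint $t_k$. Define

$$f_k(\theta)=\theta\big(a_k+\sqrt{b_k}\,\varphi_k(\theta)\big).$$

Then $D_n(\theta)\ge\theta^2b_n$, which gives SI. LIP holds with $g_k=O(k^2\sqrt{b_k})$, so $\log\sum_{k\le n}g_k^2=o(b_n)$. VAR follows from $d_k^2D_k^{-2}\le D_{k-1}^{-1}-D_k^{-1}$ for $k\ge2$. In the same way $\sum a_k^2b_k^{-2}<\infty$, so Kolmogorov's strong law gives $A_n:=\sum_{k\le n}a_k\eta_k=o(b_n)$ a.s.

For $\theta\notin(1,2)$,

$$S_n(\theta)-S_n(0)=\theta^2b_n-2\theta A_n\ge-A_n^2/b_n=-o(b_n).$$

On the other hand, $\varphi_k(t_n)=0$ for $k\neq n$, so $D_n(t_n)\le4t_n^2b_n$. Whenever $\eta_n>8\sqrt{b_n}$, it follows that

$$S_n(t_n)-S_n(0)\le4t_n^2b_n-2t_n(A_n+8b_n)\le-12b_n+o(b_n).$$

For all large such $n$, the minimum is attained in $(1,2)$ and nowhere else. $\square$

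**3. Consistency without a nuisance part.** We return to the general model $M_Y$. The only property of $\widehat\theta_n\in\Theta$ that we use is $S_n(\widehat\theta_n)\le S_n(\theta_0)$.

PROPOSITION 3.1. *Almost surely on $\Omega_\infty:=\mathrm{LIP}\cap\mathrm{ENT}$, we have $\lim_n\widehat\theta_n=\theta_0$.*

PROOF. Fix a rational $\delta>0$, and apply Proposition 5.1 below with $\widetilde\Theta=B_\delta^c$ and $D_{*n}=D_n$. For large $n$, we have $|L_n|<D_n/2$ throughout $B_\delta^c$. By (1.1), $S_n>S_n(\theta_0)$ on that set, so $\widehat\theta_n\notin B_\delta^c$. $\square$

To check ENT in practice, let $m_k$ be a finite $\mathcal F_{k-1}$-measurable bound for $\sup_\theta|d_k(\theta)|$, for instance $g_k$. Put

$$B_n:=e+\sum_{k=1}^n\sigma_k^2m_k^2,\qquad G_n:=e+\sum_{k=1}^n\sigma_k^2g_k^2.$$

PROPOSITION 3.2. *Almost surely on* LIP, *each of the following conditions, required for all $\delta>0$, implies* ENT *and hence $\widehat\theta_n\to\theta_0$:*

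(i) *$H_n(1+\max_{k\le n}w_k^2)=o(\Delta_n(\delta))$;*

(ii) *the model is Hölder, the errors are sub-Gaussian and $\log(e+\sum_{k\le n}g_k^2)=o(\Delta_n(\delta))$;*

(iii) *the model is Hölder and $B_n(\log B_n)^2\log G_n=o(\Delta_n^2(\delta))$.*

PROOF. Under (i), $\Delta_n(\delta)\ge1$ for large $n$. Then $V_n\le(1+\max_{k\le n}w_k^2)D_n$ on $B_\delta^c$, and ENT follows. Condition (ii) is (i) with a constant scale and (1.6). For (iii), take $w_k^2=\eta_k^2+\sigma_k^2$ and (1.6). Lemma A.2, applied to $m_k$ and to $g_k$, gives $\sup_\theta V_n(\theta)=O(B_n(\log B_n)^2)$ and $H_n=O(\log G_n)$. $\square$

REMARK 3.1. Condition (ii) is sharp in two respects. In Proposition 2.1 the errors are sub-Gaussian and $\log\sum_{k\le n}g_k^2=O(\Delta_n(\delta))$, so $o$ cannot be weakened to $O$, either in (ii) or in ENT. By Proposition 2.2, (ii) cannot be extended to any i.i.d. error law that is not sub-Gaussian.

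REMARK 3.2. If $f_k(\theta)=\theta^T\mathbf W_k$, we may take $g_k$ and $m_k$ proportional to $\|\mathbf W_k\|$. The growth condition in (ii) is then that of Lai and Wei [6], who use linearity to allow heavier tails. If $p=1$ and $\sup_k\sigma_k<\infty$, (iii) reduces to the classical condition $\sum_kW_k^2=\infty$.

**4. Consistency in the presence of a nuisance part.** Suppose now that $\widehat\theta_n$ minimizes $S_n(\theta,\widehat\nu_n):=\sum_{k\le n}(Y_k-f_k(\theta,\widehat\nu_n))^2$. Here $f_k(\theta,\nu)$ is $\mathcal F_{k-1}$-measurable, and $\widehat\nu_n$ is any estimator with values in a bounded set $\mathcal N\subset\mathbb R^q$, $q<\infty$. Put $\eta_k:=Y_k-E(Y_k|\mathcal F_{k-1})$ and

$$d_k(\theta,\nu):=f_k(\theta_0,\nu)-f_k(\theta,\nu),\qquad R_n:=\sum_{k=1}^n\big[E(Y_k|\mathcal F_{k-1})-f_k(\theta_0,\widehat\nu_n)\big]^2.$$

Build $D_n$, $L_n$, $V_n$ and $H_n$ from these $d_k$. Let $\mathrm{LIP}_{\theta,\nu}$ be LIP on $\Theta\times\mathcal N$, and let $\mathrm{ENT}_{\theta,\nu}$ be ENT with the supremum taken over $B_\delta^c\times\mathcal N$.

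PROPOSITION 4.1. *We have $\lim_n\widehat\theta_n=\theta_0$ almost surely on*

$$\Omega_\infty:=\mathrm{LIP}_{\theta,\nu}\cap\mathrm{ENT}_{\theta,\nu}\cap\Big\{\forall\delta>0,\ R_n=o\Big(\inf_{\theta\in B_\delta^c}D_n(\theta,\widehat\nu_n)\Big)\Big\}.$$

PROOF. Expand the squares and apply the Cauchy–Schwarz inequality. With $D_n$ and $L_n$ evaluated at $(\theta,\widehat\nu_n)$,

$$S_n(\theta,\widehat\nu_n)-S_n(\theta_0,\widehat\nu_n)\ge D_n\big[1-2|L_n|/D_n-2(R_n/D_n)^{1/2}\big].$$

By Proposition 5.1 on $B_\delta^c\times\mathcal N$, the bracket tends to $1$ uniformly in $\theta\in B_\delta^c$. Hence $\widehat\theta_n\notin B_\delta^c$ for large $n$. $\square$

REMARK 4.1. If the $k$th term of $S_n$ uses an $\mathcal F_{k-1}$-measurable estimate that does not depend on $n$, absorb that estimate into $f_k$ and take $\mathcal N$ to be a point. The nuisance parameter may then be infinite-dimensional.

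**5. A uniform strong law of large numbers.** Let $\widetilde\Theta\subset\mathbb R^p$ be any bounded set. Let $\{\eta_k\}$ be as in $M_Y$, with scale $\{w_k\}$, and let $d_k(\theta)$, $\theta\in\widetilde\Theta$, be arbitrary $\mathcal F_{k-1}$-measurable variables. Define $L_n$, $V_n$, $H_n$ and LIP as in Section 1, with the normalization (1.3).

PROPOSITION 5.1. *Almost surely on* LIP, *there is a finite random $K$ such that*

$$L_n^2(\theta)\le KH_nV_n(\theta)\qquad\text{for all }n\ge1\text{ and }\theta\in\widetilde\Theta.\tag{5.1}$$

*Consequently, for any nonnegative normalizers $D_{*n}(\theta)$,*

$$\lim_n\sup_{\theta\in\widetilde\Theta}\frac{|L_n(\theta)|}{D_{*n}(\theta)}\overset{\text{a.s.}}{=}0\quad\text{on}\quad\Omega_\infty:=\mathrm{LIP}\cap\Big\{\lim_nH_n\sup_{\theta\in\widetilde\Theta}\frac{V_n(\theta)}{D_{*n}^2(\theta)}=0\Big\}.$$

The Appendix contains the proof. The bound (5.1) needs only LIP and finite conditional variances, so it holds under the original hypotheses of [4]. No regularity of $D_{*n}$ is required.

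**6. Applications to branching processes.**

6.1. *The Galton–Watson process.* Let $N_k$ be the population size, with offspring mean $\theta_0>1$ and finite offspring variance. Take $Y_k=N_kN_{k-1}^{-1/2}$, with $Y_k=0$ after extinction, so that $f_k(\theta)=\theta N_{k-1}^{1/2}$ and $\sigma_k$ is bounded. Put $s_n=\sum_{k\le n}N_{k-1}$. Then $B_n$ and $G_n$ are $O(s_n)$, while $\Delta_n(\delta)\ge\delta^2s_n$. On the nonextinction set $s_n\to\infty$, and Proposition 3.2(iii) gives consistency there.

6.2. *Size-dependent replication.* Given $\mathcal F_{k-1}$, let $N_k-N_{k-1}$ be binomial with parameters $N_{k-1}$ and $\rho(\theta_0,N_{k-1})$. Assume that $N\rho(\theta_0,N)\le c$ for all $N$, and that $\rho(\cdot,N)$ is Lipschitz with a constant at most polynomial in $N$. The polymerase chain reaction models M1–M3 of [4] have these properties when their parameters are bounded and bounded away from $0$.

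Take $Y_k=N_k$ and $w_k^2=\eta_k^2+\sigma_k^2$. Since $E(e^{N_k-N_{k-1}}|\mathcal F_{k-1})\le e^{c(e-1)}$, the Borel–Cantelli lemma gives $N_k-N_{k-1}\le2\log k$ for large $k$. Hence $w_k=O(\log k)$, $g_k$ grows at most polynomially, and $H_n=O(\log n)$. By Proposition 3.2(i), the CLSE is consistent wherever $\Delta_n(\delta)/(\log n)^3\to\infty$ for all $\delta>0$.

## APPENDIX

PROOF OF PROPOSITION 5.1. For a predictable sequence $a=\{a_k\}$, write

$$L_n[a]:=\sum_{k=1}^n\eta_ka_k,\qquad\|a\|_n:=\Big(\sum_{k=1}^nw_k^2a_k^2\Big)^{1/2}.$$

*Step 1: one bound for all nets.* For $j\ge1$, choose a deterministic set $T_j\subset\widetilde\Theta$ of $O(2^{jp})$ points such that every point of $\widetilde\Theta$ is within $2^{-j}$ of $T_j$. Let $\mathcal A_j$ consist of the sequences $d(t)$ and $d(t')-d(t)$ with $t\in T_j$ and $t'\in T_{j+1}$. Let $\Lambda_j:=\{\pm2^{-i}\sqrt j:\ i\in\mathbb Z,\ |i|\le j+1\}$. By (1.4),

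$$M_n:=\sum_{j\ge1}\frac{2^{-j}}{|\mathcal A_j||\Lambda_j|}\sum_{a\in\mathcal A_j}\sum_{\lambda\in\Lambda_j}\exp\Big(\lambda L_n[a]-\frac{\lambda^2}2\|a\|_n^2\Big)$$

is a nonnegative supermartingale with $M_0=1$. Hence $\sup_nM_n<\infty$ a.s. Each weighted term is at most this supremum, and $\log(2^j|\mathcal A_j||\Lambda_j|)=O(j)$. So there is an a.s. finite $K_0$ such that

$$\lambda L_n[a]\le K_0j+\lambda^2\|a\|_n^2/2\qquad\text{for all }n,\ j,\ a\in\mathcal A_j,\ \lambda\in\Lambda_j.$$

Given $x\in[2^{-j},2^{j+1}]$, take the integer $i$ with $x\le2^i<2x$, and use $\lambda=\pm2^{-i}\sqrt j$. With $K_1:=2K_0+1$, we obtain

$$|L_n[a]|\le K_1x\sqrt j\qquad\text{whenever }a\in\mathcal A_j,\ \ \|a\|_n\le x,\ \ 2^{-j}\le x\le2^{j+1}.\tag{A.1}$$

The rest of the proof is deterministic. Fix a trajectory in LIP on which (A.1) holds. Fix $n$ and $\theta$, and choose $t_j\in T_j$ within $2^{-j}$ of $\theta$.

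*Step 2: the nearby net point.* Let $J\ge1$ be an integer with

$$h(2^{-J})\|g\|_n\le1,\tag{A.2}$$

and put $x:=1+\|d(\theta)\|_n$. By LIP, $\|d(t_J)\|_n\le x$. By (1.3), $1\le x\le1+\|g\|_n\le2^{J+1}$. Thus (A.1) gives

$$|L_n(t_J)|\le K_1\sqrt{2JV_n(\theta)}.\tag{A.3}$$

*Step 3: the remainder.* If $H_n$ is given by (1.5), take $J=H_n$. It satisfies (A.2) because $\|g\|_n\le\sum_{k\le n}w_kg_k$. Moreover,

$$|L_n(\theta)-L_n(t_J)|\le h(2^{-J})\sum_{k=1}^n|\eta_k|g_k\le1.$$

Since $H_nV_n\ge1$, this and (A.3) prove (5.1).

If $H_n$ is given by (1.6), take the least $J$ satisfying (A.2). Then $J\le C_\alpha H_n$, where $C_\alpha$ depends only on $\alpha$. For $j=J+m$ with $m\ge0$, LIP and (A.2) give

$$\|d(t_{j+1})-d(t_j)\|_n\le2\cdot2^{-\alpha j}\|g\|_n\le2^{1-\alpha m},$$

and $2^{1-\alpha m}\in[2^{-j},2^{j+1}]$. Since $L_n(t_j)\to L_n(\theta)$ as $j\to\infty$, summing (A.1) over $j\ge J$ yields

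$$|L_n(\theta)-L_n(t_J)|\le K_1\sum_{m\ge0}2^{1-\alpha m}\sqrt{J+m}\le K_1\sqrt J\sum_{m\ge0}2^{1-\alpha m}\sqrt{1+m}.$$

The last series converges, so (5.1) follows again from (A.3). Dividing (5.1) by $D_{*n}^2(\theta)$ gives the second assertion. $\square$

LEMMA A.1 (Bercu and Touati [1]). *Inequality* (1.4) *holds with $w_k^2=\eta_k^2+\sigma_k^2$.*

PROOF. The function $\log(1+x+x^2/2)-x+x^2/2$ vanishes at $0$, and its derivative $x(2+x+x^2)/(2+2x+x^2)$ has the sign of $x$. Hence $e^{x-x^2/2}\le1+x+x^2/2$ on $\mathbb R$. Taking $x=a\eta_k$, we get

$$E\big(e^{a\eta_k-a^2\eta_k^2/2}\,\big|\,\mathcal F_{k-1}\big)\le1+a^2\sigma_k^2/2\le e^{a^2\sigma_k^2/2}.\qquad\square$$

LEMMA A.2. *Let $m_k$ be finite and $\mathcal F_{k-1}$-measurable, and let $B_n=e+\sum_{k\le n}\sigma_k^2m_k^2$. Then $\sum_{k\le n}(\eta_k^2+\sigma_k^2)m_k^2=O(B_n(\log B_n)^2)$ a.s.*

PROOF. Let $\psi(x)=x(\log x)^2$ and $Z:=\sum_{k\ge1}(\eta_k^2+\sigma_k^2)m_k^2/\psi(B_k)$. Since $B_k$ is $\mathcal F_{k-1}$-measurable,

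$$E(Z)=2E\sum_{k\ge1}\frac{B_k-B_{k-1}}{\psi(B_k)}\le2\int_e^\infty\frac{dx}{\psi(x)}=2.$$

So $Z$ is a.s. finite. As $\psi(B_k)$ is nondecreasing in $k$, the sum in the statement is at most $Z\psi(B_n)$. $\square$

## REFERENCES

[1] Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. *Ann. Appl. Probab.* **18** 1848–1869.

[2] de la Peña, V. H., Klass, M. J. and Lai, T. L. (2004). Self-normalized processes: Exponential inequalities, moment bounds and iterated logarithm laws. *Ann. Probab.* **32** 1902–1933.

[3] Han, Q. and Wellner, J. A. (2019). Convergence rates of least squares regression estimators with heavy-tailed errors. *Ann. Statist.* **47** 2286–2319.

[4] Jacob, C. (2010). Conditional least squares estimation in nonstationary nonlinear stochastic regression models. *Ann. Statist.* **38** 566–597. arXiv:1001.2102.

[5] Lai, T. L. (1994). Asymptotic properties of nonlinear least squares estimates in stochastic regression models. *Ann. Statist.* **22** 1917–1930.

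[6] Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* **10** 154–166.

[7] Li, H. (2026). Adaptive control for general nonlinear stochastic systems. arXiv:2610.35182.

[8] McGoff, K. and Nobel, A. B. (2016). Empirical risk minimization and complexity of dynamical models. arXiv:1611.06173. (Shows that least squares can be inconsistent for dynamical models of positive entropy, the mechanism behind Proposition 2.1.)

[9] Robbins, H. and Siegmund, D. (1970). Boundary crossing probabilities for the Wiener process and sample sums. *Ann. Math. Statist.* **41** 1410–1429.

[10] Russo, D. and Van Roy, B. (2014). Learning to optimize via posterior sampling. *Math. Oper. Res.* **39** 1221–1243.

[11] Skouras, K. (2000). Strong consistency in nonlinear stochastic regression models. *Ann. Statist.* **28** 871–879.

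[12] van de Geer, S. (1990). Estimating a regression function. *Ann. Statist.* **18** 907–924.

[13] Vapnik, V. N. (1995). *The Nature of Statistical Learning Theory.* Springer, New York. (The digit coding in Proposition 2.1 is the classical device showing that sinusoids have infinite VC dimension.)

[14] Wu, C.-F. (1981). Asymptotic theory of nonlinear least squares estimation. *Ann. Statist.* **9** 501–513.
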